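\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\BG}{\mathbb G}\nc{\BC}{\mathbb C}\nc{\BQ}{\mathbb Q}\nc{\BR}{\mathbb R}
\nc{\CK}{\mathcal K}\nc{\CD}{\mathcal D}\nc{\CE}{\mathcal E}\nc{\CH}{\mathcal H}
\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}\nc{\CQ}{\mathcal Q}\nc{\CR}{\mathcal R}
\nc{\CS}{\mathcal S}\nc{\CV}{\mathcal V}\nc{\CW}{\mathcal W}
\nc{\fa}{\mathfrak a}\nc{\fc}{\mathfrak c}\nc{\ff}{\mathfrak f}\nc{\fg}{\mathfrak g}
\nc{\fii}{\mathfrak i}\nc{\fj}{\mathfrak j}\nc{\fk}{\mathfrak k}\nc{\fm}{\mathfrak m}
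\nc{\fs}{\mathfrak s}\nc{\fu}{\mathfrak u}\nc{\fv}{\mathfrak v}
\nc{\Ad}{\on{Ad}}\nc{\ad}{\on{ad}}\nc{\Wh}{\on{Wh}}\nc{\ind}{\on{ind}}
\nc{\End}{\on{End}}\nc{\wt}{\on{wt}}\nc{\Rep}{\on{Rep}_{\on{crit}}}
\nc{\plim}{\text{``$\varprojlim$''}}

\begin{document}

\title[Uniqueness of Whittaker models]{Uniqueness of Whittaker models over a two-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\ssec{Whittaker models}

\sssec{}
Let $F$ be a finite extension of $\BQ_p$, and let $G$ be a split connected reductive group with a Borel subgroup $B=TN$. Up to a scalar, an irreducible smooth representation of $G(F)$ has at most one functional that transforms under $N(F)$ by a given non-degenerate character \cite{GeK,Sh}. Kirillov models, local factors and the Euler factorization of Fourier coefficients all depend on this fact.

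Now replace $F$ by the two-dimensional local field $\CK=F(\!(t)\!)$. Following Kapranov \cite{Kap}, Gaitsgory and Kazhdan \cite{GK1} constructed an abelian category of smooth representations of $\BG=G(\CK)$ and of its central extensions. Its objects live on \emph{pro-vector spaces}. The problem treated here is whether the uniqueness theorem holds in this category.

\sssec{}
The word-for-word analog is empty. A functional on a representation of $\BG$ is fixed by a congruence subgroup
$$K_m=\ker\bigl(G(F[\![t]\!])\to G(F[t]/t^m)\bigr).$$
Unless $G$ is a torus, $K_m\cap T(\CK)$ moves every non-degenerate character of $N(\CK)$, so no non-zero functional is equivariant against such a character.

We therefore use Rodier's description of the Whittaker quotient. Let $\chi$ be the standard non-degenerate character of $N(\CK)$ (see Sect.~\ref{ss:conv}), and put
$$R_m=\Ad\bigl(t^{-(2m-1)\check\rho}\bigr)(K_m),\qquad m\geq 1.$$
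As $m$ grows, the groups $R_m\cap N(\CK)$ exhaust $N(\CK)$, while the groups $R_m\cap B^-(\CK)$ shrink to the identity. The character $\chi$ extends from the first intersection to a character of $R_m$ that is trivial on the second. Define the Whittaker quotients of $V$ as the coinvariants
$$\Wh_m(V):=V_{R_m,\chi}.$$
For an irreducible representation of a $p$-adic group, the corresponding spaces with $m\gg0$ are isomorphic to the usual Whittaker quotient \cite{Ro,MW}.

\ssec{The uniqueness theorem}

\sssec{}
The group $\BG$ has a canonical central extension, and the regular representation pairs each level of this extension with an opposite one \cite{GK1}. The level that is opposite to itself is called \emph{critical}; see Sect.~\ref{ss:crit}. We call $V$ \emph{admissible} if the pro-vector space $V_{K_m}$ is an ordinary vector space for every $m\geq1$.

\begin{thm}\label{t:A}
Let $V$ be an irreducible representation of $G(F(\!(t)\!))$ at the critical level. If $\Wh_m(V)$ is a vector space, and in particular if $V$ is admissible, then
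$$\dim\Wh_m(V)\leq 1.$$
\end{thm}

There is no condition on the root system, on $p$, or on the depth of $V$, and $V$ need not be cuspidal. For every $G$, the bound is attained by representations of arbitrarily large depth (Proposition~\ref{p:exist}).

\sssec{}
The proof also gives the following two statements.

\begin{thm}\label{t:B}
At the critical level, the algebra of endomorphisms of the functor $\Wh_m$ is commutative.
\end{thm}

\begin{cor}\label{c:tame}
Let $V$ be irreducible and admissible at the critical level. Then the smooth representation $V_{K_1}$ of $G(F)$, although it need not be irreducible, has at most one Whittaker functional up to a scalar.
\end{cor}

\begin{rem}
Tori show that conditions of both kinds in Theorem~\ref{t:A} are needed. Let $\CK^\times$ act on $\plim\,\BC(\!(z)\!)/z^j\BC[\![z]\!]$ through its rank two valuation, a uniformizer of $F$ acting by $1+z$ and $t$ by $z^{-1}$. This representation is irreducible and equals its own Whittaker quotient. Next, take the extension of $\CK^\times\times\CK^\times$ by $F^\times$ given by the tame symbol, with an unramified central character of order $d$. It has irreducible representations of dimension $d^2$ that are trivial on $K_1$.

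We do not treat fields $F$ of positive characteristic, and we do not determine the multiplicities at other levels.
\end{rem}

\ssec{How is the theorem proved?}

\sssec{}
The classical proof has two parts: an anti-involution fixes all bi-equivariant distributions on the group, and the contragredient representation converts this into multiplicity one. The first part survives at the critical level and gives Theorem~\ref{t:B}. The second does not carry over, because congruence subgroups are no longer compact. Thus Theorem~\ref{t:B} does not formally imply Theorem~\ref{t:A}: the functor $\Wh_m$ could have too few endomorphisms to detect subrepresentations.

\sssec{}
To get around this we move the pair $(R_m,\chi)$ through the building. The Whittaker quotient changes only at finitely many walls, where it becomes a sheaf and we pass to a stalk. At the end of the path we arrive at the ordinary Whittaker functor of a double cover of a reductive group over $F$. There the projectivity of Gelfand--Graev representations supplies enough endomorphisms. Finally, for an irreducible $V$ only one stalk at each wall is non-zero.

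\ssec{Relation to earlier work}

\sssec{}
The closest result is due to Braverman and Kazhdan \cite{BK2}. They construct analogs of cuspidal representations of $PGL_2(\CK)$ and $GL_2(\CK)$, and show that these stay irreducible on the mirabolic subgroup. Finkelberg and Kazhdan \cite{FK} compute the resulting $\Gamma$-functions. This is a uniqueness statement of Kirillov type for an explicit family in rank one. It is proved at level zero, so it is not a special case of Theorem~\ref{t:A}.

We know of no earlier uniqueness theorem in higher rank or for arbitrary irreducible representations. Nor have we seen the formulation with the groups $R_m$ stated as a conjecture.

\sssec{}
The role of the critical level for $G(\CK)$ was found in \cite{BK1}, in the study of spherical Hecke algebras. Endomorphisms of coinvariant functors are described in terms of the regular representation in \cite{GK3}, and Sect.~\ref{sss:faithful} is a variant of that result. The Lie algebra counterpart of Theorem~\ref{t:B} is the commutativity of the critical $\mathcal W$-algebra \cite{FF}.

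For categorical representations of loop groups, Raskin \cite{Ras} approximates $N(\CK)$ by bounded subgroups, and discards orbits in an ind-proper space by restricting the character to their stabilizers; see also \cite[Sect.~2.5 and Appendix~A]{Ga}. We use both devices. Our wall-crossing is the Heisenberg group argument of \cite{Ro,MW}, and the subgroups that appear along the way are modeled on those of Yu \cite{Yu}.

\ssec{Structure of the paper}

Sect.~\ref{s:prelim} contains background. In Sect.~\ref{s:data} we place $\Wh_m$ in a larger family of functors and describe the walls. Commutativity is proved in Sect.~\ref{s:comm}. In Sect.~\ref{s:term} we construct endomorphisms of the functors at the end of the path. The pieces are assembled in Sect.~\ref{s:main}. Appendix~\ref{s:proj} proves the projectivity statement for covering groups.

\ssec{Conventions}\label{ss:conv}

Representations are complex, and $\psi$ is a fixed non-trivial character of $F$. We write $\fg$ for the Lie algebra of $G$ \emph{over $\CK$}, and $\fk\subset\fg$ for the Lie algebra of $K_0=G(F[\![t]\!])$. Fix a non-degenerate invariant symmetric form defined over $F$, and let $\langle x,y\rangle\in F$ be the constant term of its value on $x,y\in\fg$.

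Fix a pinning, let $f_G$ be the sum of the negative simple root vectors, and set $\chi(\exp x)=\psi(\langle f_G,x\rangle)$. We denote by $c:\fg\to\fc(\CK)$ the Chevalley map. Eigenvalues of elements of $\fg$ are taken in a fixed faithful representation of $G$ and are viewed as Puiseux series in $t$.

\section{Preliminaries}\label{s:prelim}

This section recalls the category of representations and records the standard tools that we need.

\ssec{The critical level}\label{ss:crit}

\sssec{}
A \emph{lattice} is an $F$-subspace of $\fg$ lying between $t^j\fk$ and $t^{-j}\fk$ for some $j$. For lattices $\ff'\subset\ff$, let $\mu(\ff:\ff')$ be the $\BR_{>0}$-torsor of Haar measures on $\ff/\ff'$. The rule $\mu(\ff:\ff')\otimes\mu(\ff':\ff'')=\mu(\ff:\ff'')$ extends this to all pairs. These torsors are absolute values of determinant lines, so in algebraic families they have a notion of locally constant section.

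\sssec{}
Let $\widehat\BG$ be the group of pairs $(g,\delta)$ with $\delta\in\mu(\fk:\Ad_g\fk)$. It is obtained from the determinant extension of \cite{GK1} by taking absolute values. It splits over each parahoric subgroup $P$ (we use the splitting given by the invariant lattice $\on{Lie}P$), and uniquely over pro-unipotent subgroups.

Let $\Rep$ be the category of representations of $\widehat\BG$ on pro-vector spaces, in the sense of \cite[Sect.~2]{GK1}, in which $a\in\BR_{>0}$ acts by $a^{1/2}$. This is the critical level of \cite{BK1}: on each $K_0$-orbit in the affine Grassmannian, $\mu(\fk:\Ad_g\fk)^{1/2}$ is the bundle of densities.

\ssec{Coinvariants and induction}

\sssec{}
We use the following facts from \cite[Sect.~2]{GK1} and \cite[Sect.~2]{GK3}. The category $\Rep$ is abelian and has projective limits. Kernels and cokernels are computed in pro-vector spaces. The restriction of $V\in\Rep$ to a parahoric subgroup is a pro-object $\plim\,V_i$, where each $V_i$ is a smooth representation of a finite-dimensional quotient. A representation is \emph{irreducible} if it is a simple object.

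\sssec{}
A subgroup $U=\exp\fu$ is \emph{thick} if $\fu$ is a lattice and a subalgebra of the pro-nilpotent radical of a parahoric subalgebra. If $\eta\in\fg$ annihilates $[\fu,\fu]$, we have the character $\psi_\eta(\exp x)=\psi(\langle\eta,x\rangle)$. The coinvariants $V_{U,\eta}$ against $\psi_\eta$ are computed term by term. This functor is exact and commutes with filtered limits. By linear algebra,
\begin{equation}\label{e:meet}
\psi_\eta=\psi_{\eta'}\text{ on }U\cap U'\iff(\eta+\fu^\perp)\cap(\eta'+\fu'^\perp)\neq\emptyset.
\end{equation}

\sssec{}
Let $Q$ be an algebraic subgroup of a parahoric $P$ containing a congruence subgroup, and let $\pi$ be a smooth representation of a finite-dimensional quotient of $Q$. Let $Y\subset\BG$ be a bounded closed subvariety that is right $P$-stable, and $\widehat Y$ its preimage in $\widehat\BG$. Denote by $\ind_Y(\pi)$ the space of locally constant $\varphi:\widehat Y\to\pi$ that have compact support in $Y/Q$ and satisfy $\varphi(gqa)=a^{-1/2}q^{-1}\varphi(g)$. Then
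$$\ind_Q(\pi)=\underset{Y}{\plim}\,\ind_Y(\pi)$$
is an object of $\Rep$. The functor $\ind_Q$ is exact and extends to pro-objects $\pi$. Since $Y/P$ is compact, the formula $v\mapsto(g\mapsto g^{-1}v)$ defines a monomorphism
\begin{equation}\label{e:unit}
V\to\ind_P(V).
\end{equation}
See \cite[Sect.~3]{GK1} for these constructions.

\sssec{}\label{sss:BZ}
We use the following theorem of Bernstein and Zelevinsky \cite[6.9 and 6.15]{BZ}. Given an equivariant sheaf for an algebraic action over $F$, if no orbit carries a non-zero equivariant distribution, then neither does the whole space.

Suppose that $Y$ is left $U$-stable. For $g\in Y$, let $\pi(g)$ be the coinvariants of $\pi$ under $g^{-1}Ug\cap Q$ against the character $u\mapsto\psi_\eta(gug^{-1})$.

\begin{lem}\label{l:Mackey}
Fix finitely many distinct double cosets $Ug_jQ\subset Y$, and consider those $\pi$ for which $\pi(g)=0$ outside them. Then $\ind_Y(\pi)_{U,\eta}$ has a finite filtration, functorial in $\pi$, with subquotients $\pi(g_j)$.
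\end{lem}

\begin{proof}
The orbits $Ug_jQ/Q$ are locally closed. Hence $Y/Q$ has a finite $U$-stable filtration by closed subsets in which each stratum either is one of these orbits or meets none of them. Strata of the second kind have zero coinvariants, by the theorem just quoted. The orbit of $g$ contributes $\pi(g)$, because unipotent groups are unimodular.
\end{proof}

\ssec{Gradings}\label{ss:grad}

\sssec{}
A rational coweight $\lambda$ gives degree $j+\alpha(\lambda)$ to $t^j$ times a vector of weight $\alpha$. A \emph{grading} of $\fg$ will mean a $\BG$-conjugate of one of these. The spaces $\fg_d$ are finite-dimensional over $F$, the space $\fg_d$ is dual to $\fg_{-d}$, and the closed subspaces $\fg_{\geq d}$ form a Moy--Prasad filtration.

\sssec{}
After extracting a root of $t$ and conjugating, a grading becomes the grading by powers of $t$. Therefore the Jordan components of $x\in\fg_d$ lie in $\fg_d$, and its eigenvalues lie in $\overline F\,t^d$. The eigenvalues of $x\in\fg_{\geq d}$ have valuation $\geq d$. They all have valuation $>d$ if and only if the component of $x$ in $\fg_d$ is nilpotent.

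\ssec{An involution}

Let $\theta$ be the composition of $\Ad(\check\rho(-1))$ with the pinned automorphism that acts on $T$ by $-w_0$. It is an involution, it inverts the center $Z(G)$, and $c(-\theta x)=c(x)$. It preserves $\langle\ ,\ \rangle$, fixes $\check\rho$ and negates $f_G$. Put $\sigma(g)=\theta(g)^{-1}$.

\begin{lem}\label{l:theta}
If $x\in\fg$ is regular and $\theta x=-x$, then $\theta$ acts by $-1$ on the centralizer $\fg^x$, and $\sigma$ fixes $Z_G(x)$ pointwise.
\end{lem}

\begin{proof}
By \cite{Ko}, $\fg^x$ is spanned by the gradients at $x$ of invariant polynomials. These polynomials and the point $x$ are fixed by the isometry $-\theta$, so the gradients are fixed too. Hence $\theta$ inverts the connected commutative group $Z_G(x)^0$. Finally, $Z_G(x)=Z(G)\cdot Z_G(x)^0$.
\end{proof}

\ssec{Heisenberg groups}\label{ss:Heis}

Let $\CV$ be a finite-dimensional $F$-space with an alternating form with radical $\CR$. Let $E$ be a smooth representation of its Heisenberg group with central character $\psi$. Choose a complement to $\CR$, and let $\omega$ be its Heisenberg representation. By the Stone--von Neumann theorem \cite[Ch.~2]{MVW},
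$$E=\omega\otimes E^\flat.$$
Here $E^\flat$ is a smooth representation of $\CR$, that is, the space of compactly supported sections of a sheaf on the dual of $\CR$. The length of $E$ equals $\dim E^\flat$, and also the sum of the dimensions of the stalks (all three may be infinite).

Let $\CW\subset\CV$ be isotropic. Let $E_\CW$ be the coinvariants against a character of the preimage of $\CW$ that extends $\psi$. The Schr\"odinger model gives:

\smallskip
\noindent(H1) Suppose $\CW^\perp=\CW'\oplus\CR$ with $\CW\subset\CW'$, and take the complement to contain $\CW'$. Then $E_\CW$, viewed over the Heisenberg group of $\CW'/\CW$, has multiplicity space $E^\flat$.

\smallskip
\noindent(H2) Suppose $\CW\supset\CR$. Then $E_\CW$, viewed over the Heisenberg group of $\CW^\perp/\CW$, has as multiplicity space the stalk of $E^\flat$ at the chosen character.

\smallskip
These statements are functorial in $E$, so they apply to pro-objects.

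\section{Whittaker data}\label{s:data}

Here we define a family of functors that contains the $\Wh_m$, state the main theorem for the whole family, and explain how its members are related.

\ssec{Frames}

\sssec{}
A \emph{frame} consists of:
\begin{itemize}
\item a grading $\deg_0$;
\item commuting non-zero semisimple elements $\Gamma_1,\dots,\Gamma_k$, with $k\geq0$, where $\Gamma_i$ is homogeneous of degree $-r_i$ and $r_1>\dots>r_k>0$;
\item a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ of degree $0$ in their common centralizer $\fg'$ (the zero triple if $\fg'$ is abelian).
\end{itemize}
We require that $\theta$ preserve $\deg_0$, fix $h$, and negate $e$, $f$ and every $\Gamma_i$. Put $\Gamma=\sum\Gamma_i$ and $r_0=\infty$.

Let $\fg^i$ be the centralizer of $\Gamma_1,\dots,\Gamma_i$, and let $\fv^i$ be the orthogonal complement of $\fg^i$ in $\fg^{i-1}$. Then $\ad\Gamma_i$ is invertible on $\fv^i$, and
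\begin{equation}\label{e:br}
[\fv^i,\fg^i]\subset\fv^i,\qquad[\fv^i,\fv^i]\subset\fg^{i-1}.
\end{equation}
The centralizer $G'$ of all the $\Gamma_i$ is a connected reductive group over $\CK$.

The \emph{weight} $\wt$ is the eigenvalue of $\frac12\ad h$; on $\fg'$ it is an integer. For $n\in\BQ$ put
$$\deg_n=\deg_0+n\cdot\wt.$$
This is again a grading, since $h$ comes from a cocharacter of the reductive $F$-group with Lie algebra $\fg_0$, and this cocharacter can be conjugated into its split maximal torus.

\sssec{}\label{sss:Kostant}
Let $\fs$ be the centralizer of $e$ in $\fg'$. Its weights are $\geq0$. By \cite{Ko}, the slice $f+\fs$ maps isomorphically onto $\fg'/\!/G'$, each $x\in f+\fs$ is regular in $\fg'$, and
\begin{equation}\label{e:Kostant}
\fg'=[x,\fg']\oplus\fs,\qquad\fg'_{\wt\geq0}=[x,\fg'_{\wt\geq1}]\oplus\fs.
\end{equation}
Lemma~\ref{l:theta}, applied to $\Gamma+e$, shows that $\theta=-1$ on $\fs$.

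The \emph{slope} $\nu(x)$ of $x\in f+\fs$ is the least $n\geq0$ such that all components of $x$ have $\deg_n\geq-n$. If $n>\nu(x)$, the component of degree $-n$ is $f$. If $n=\nu(x)>0$, it is an element of $f+\fs$ other than $f$, hence not nilpotent. So $\nu(x)$ is the largest order of a pole of an eigenvalue of $x$.

\sssec{}
Call $y\in\fg'$ \emph{small} if its eigenvalues have valuation $>-r_k$.

\begin{lem}\label{l:rigid}
Let $y,y'\in\fg'$ be small.

\smallskip
\noindent{\em(a)} An element of $G(\overline\CK)$ that conjugates the semisimple part of $\Gamma+y$ to that of $\Gamma+y'$ belongs to $G'$.

\smallskip
\noindent{\em(b)} If $y,y'\in f+\fs$, then $\Gamma+y$ is regular in $\fg$, and $c(\Gamma+y)=c(\Gamma+y')$ implies $y=y'$.
\end{lem}

\begin{proof}
Diagonalize the $\Gamma_i$ and the semisimple part $y_s$ together. Each eigenvalue of $\Gamma+y_s$ is $\sum a_it^{-r_i}$ plus terms of valuation $>-r_k$, where $a_it^{-r_i}$ is the corresponding eigenvalue of $\Gamma_i$. Thus $\Gamma_i$ is recovered from $\Gamma+y_s$ by a rule that does not depend on $y$. This proves (a). Point (b) follows from (a) and Kostant's theorem for $\fg'$.
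\end{proof}

\ssec{The functor attached to a datum}

\sssec{}
A \emph{datum} $\CD$ is a frame, a rational number $n>0$ and an element $\xi\in f+\fs$, such that
$$\nu(\xi)\leq n\leq r_k\quad\text{and}\quad\nu(\xi)<r_k.$$
Put $\eta=\Gamma+\xi$, so that $\theta\eta=-\eta$. In this section and the next, subscripts refer to $\deg_n$. Let $\overline\xi$ be the component of $\xi$ of degree $-n$.

Write $\fv^{k+1}=\fg'$ and $r_{k+1}=n$, and define
$$\fj(s)=\bigoplus_{i=1}^{k+1}\fv^i_{\geq s+r_i/2},\qquad\fj^*(s)=\bigoplus_{i=1}^{k+1}\fv^i_{\geq s-r_i/2}.$$
Let $\fj=\fj(0)$ and $\fj^+=\bigcup_{s>0}\fj(s)$. Then $(\fj^+)^\perp=\fj^*(0)$. From \eqref{e:br} and duality we get
\begin{equation}\label{e:filt}
\begin{gathered}
{[\fj(s),\fj(s')]}\subset\fj(s+s'+n/2),\qquad[\fj(s),\fj^*(s')]\subset\fj^*(s+s'+n/2),\\
[\eta,\fj(s)]\subset\fj^*(s).
\end{gathered}
\end{equation}

Consider the map on associated graded spaces induced by the last inclusion. On $\fv^i$ with $i\leq k$ it is $\ad\Gamma_i$, except that for $i=k$ and $n=r_k$ it is $\ad(\Gamma_k+f)$. In both cases it is bijective. On $\fg'$ it is $\ad\overline\xi$, whose image is complementary to $\fs$.

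\sssec{}
By \eqref{e:filt}, $J=\exp\fj$ and $J^+=\exp\fj^+$ are thick, and $\psi_\eta$ is a $J$-invariant character of $J^+$. Set
$$E_\CD(V)=V_{J^+,\eta}.$$
The group $J$ acts on it through the Heisenberg group of
$$\CV=\fj/\fj^+=\bigoplus_{i=1}^{k+1}\fv^i_{r_i/2},$$
with the form $\langle\eta,[x,y]\rangle$. The summands are orthogonal, and the radical $\CR$ is the centralizer of $\overline\xi$ in $\fg'_{n/2}$. When $E_\CD(V)$ is a vector space, let $\ell(\CD,V)$ be its length as a representation of $J$.

The following is our main result. Its proof is completed in Sect.~\ref{s:main}.

\begin{thm}\label{t:main}
Let $V\in\Rep$ be irreducible, and let $\CD$ be a datum for which $E_\CD(V)$ is a vector space. Then $\ell(\CD,V)\leq1$.
\end{thm}

\sssec{}\label{sss:examples}
Take the $t$-adic grading, $k=0$, $h=2\check\rho$ and $\xi=f=f_G$. For $n=2m-1$ we obtain a datum $\CD(m)$ with $J=J^+=R_m$ and $E_{\CD(m)}=\Wh_m$. For $n$ close to $0$, the group $J=J^+$ is the preimage of $N(F)$ in $K_0$. So Theorem~\ref{t:main} contains Theorem~\ref{t:A} and Corollary~\ref{c:tame}.

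\sssec{}
Given a frame, call $n>0$ \emph{singular} if $\fg'_{n/2}\neq0$, or if some $\fv^i_{r_i/2}$ with $i\leq k$ has a non-zero weight. Singular values lie in a discrete subgroup of $\BQ$, and the lattices $\fj,\fj^+$ are constant between consecutive ones.

If $n$ is not singular, then $\CV$ is symplectic. As $\theta$ negates the form, the subspace $\CV^\theta$ is Lagrangian. In this case put
$$\fu=\fj^+\oplus\CV^\theta,\qquad U=\exp\fu,\qquad\Psi_\CD(V)=V_{U,\eta}\simeq E_\CD(V)^\flat.$$
The group $U$ is $\theta$-stable, and $\psi_\eta\circ\sigma=\psi_\eta$. Note that $\Psi_{\CD(m)}=\Wh_m$.

\ssec{Slices}

Put $S(\CD)=\eta+\fs_{\geq-n/2}$ and $\Sigma(\CD)=c(S(\CD))$. Elements of $\xi+\fs_{\geq-n/2}$ have slope $<r_k$, so Lemma~\ref{l:rigid} applies to them.

\begin{lem}\label{l:slice}
Every element of $\eta+(\fj^+)^\perp$ is $J$-conjugate to an element of $S(\CD)$. If $n$ is not singular, every element of $\eta+\fu^\perp$ is $U$-conjugate to an element of $S(\CD)$.
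\end{lem}

\begin{proof}
For $y\in\fj(s)$ with $s\geq0$, and $z\in\fj^*(0)$, the relations \eqref{e:filt} give
$$\Ad(\exp y)(\eta+z)\equiv\eta+z+[y,\eta]\mod\fj^*(s+n/2).$$
By the description of the associated graded map, we can choose $y$ so that the component of level $s$ is moved into $\fs$. Do this for increasing $s$. The product of the conjugating elements converges.

For the second assertion, only the step $s=0$ uses elements outside $\fj^+$. Since $\CV^\theta$ is Lagrangian, we have $\fu^\perp=\fj^\perp+[\eta,\CV^\theta]$. So at that step $y$ can be taken in $\CV^\theta$.
\end{proof}

In particular, $\Sigma(\CD)=c(\eta+(\fj^+)^\perp)$.

\ssec{Moving a datum}

\sssec{}
We define three moves. The first two keep the frame.

\smallskip
\noindent{\it Move I.} Suppose $\nu(\xi)<n$. For $z\in\fs_{-n/2}$, pass to $\CD_z=(n-\epsilon,\xi+z)$. Here $\epsilon>0$ is so small that $[n-\epsilon,n)$ contains no singular value and $\nu(\xi+z)<n-\epsilon$ for all $z$.

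\smallskip
\noindent{\it Move II.} Suppose that $0<n'<n$, that $\nu(\xi)\leq n'$, and that $(n',n]$ contains no singular value. Pass to $\CD'=(n',\xi)$.

\smallskip
\noindent{\it Move III.} Suppose $\nu(\xi)=n$. Let $\overline\xi=\Gamma_{k+1}+f''$ be the Jordan decomposition. Then $\Gamma_{k+1}\neq0$, both terms have degree $-n$ and are negated by $\theta$, and $f''$ is regular nilpotent in the centralizer $\fg''$ of $\Gamma_{k+1}$ in $\fg'$.

The graded Jacobson--Morozov theorem, applied to $\deg_n$ and $\theta$ together, gives a triple $(e'',h'',f'')$ in $\fg''$ of degrees $(n,0,-n)$, with $\theta h''=h''$ and $\theta e''=-e''$. Together with the grading $\deg_n-n\cdot\wt''$ this is a new frame, whose $\deg_n$ is the old one.

Let $\fs''$ be the centralizer of $e''$ in $\fg''$. Since $\fg'=[\overline\xi,\fg']\oplus\fs''$, successive approximation gives $p\in\exp\fg'_{>0}$ with $\Ad_p\xi\in\overline\xi+\fs''_{>-n}$. Let $\CD'$ consist of the new frame, the same $n$, and $\Ad_p\xi-\Gamma_{k+1}$. The slope of this element is $<n$.

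\begin{prop}\label{p:moves}\hfill

\smallskip
\noindent{\em(a)} In Move I, $\Sigma(\CD)$ is the disjoint union of the $\Sigma(\CD_z)$, and the $E_{\CD_z}(V)^\flat$ are exactly the stalks of $E_\CD(V)^\flat$.

\smallskip
\noindent{\em(b)} In Moves II and III, $\Sigma(\CD')=\Sigma(\CD)$. Moreover, $E_{\CD'}(V)$ is a vector space if and only if $E_\CD(V)$ is, and then $\ell(\CD',V)=\ell(\CD,V)$.
\end{prop}

\begin{proof}
In Move III the lattices $\fj,\fj^+$ do not change, they are normalized by $p$, and $\eta$ is replaced by $\Ad_p\eta$. This gives all the assertions in that case.

A homogeneous element of $\fs$ lies in $\fs_{\geq-n/2}$ when $\deg_0+n(\wt+\frac12)\geq0$. This expression increases with $n$ and vanishes only at singular values. So the space $\fs_{\geq-n/2}$ is unchanged by Move II, and loses exactly $\fs_{-n/2}$ in Move I. With Lemma~\ref{l:rigid}(b), this proves the assertions about $\Sigma$.

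In Move I, the new $\fj^+$ is $\fj^+\oplus\CW$ and the new $\fj$ is $\fj^+\oplus\CW\oplus\CV_0$, where
$$\CW=(\fg'_{n/2})_{\wt\leq0}\oplus\bigoplus_{i\leq k}(\fv^i_{r_i/2})_{\wt<0},\qquad\CV_0=\bigoplus_{i\leq k}(\fv^i_{r_i/2})_{\wt=0}.$$
Here $\overline\xi=f$. The form given by $\Gamma_i$ pairs the weights $w$ and $-w$, and the form given by $f$ pairs $w$ and $1-w$. Also $\ad f$ is injective in weights $\geq1$. Hence $\CW$ is isotropic, contains $\CR$, and $\CW^\perp=\CW\oplus\CV_0$. The space $\fs_{-n/2}$ is dual to $\CR$, so (H2) gives (a).

In Move II, let $\fj^+$, $\CV$, $\CV_0$ and the degrees refer to $\CD'$. The lattices of $\CD$ are $\fj^+\oplus\CW$ and $\fj^+\oplus\CW\oplus\CV_0$, where now
$$\CW=(\fg'_{n'/2})_{\wt\geq1}\oplus\bigoplus_{i\leq k}(\fv^i_{r_i/2})_{\wt>0}.$$
This subspace is isotropic. It meets $\CR$ trivially, because $\ad\overline\xi$ is injective in weights $\geq1$. An element $y\in\fg'_{n'/2}$ is orthogonal to $\CW$ if and only if $[\overline\xi,y]\in\fg'_{\wt\geq0}$. By \eqref{e:Kostant}, this means $y\in\CW+\CR$. Thus $\CW^\perp=\CW\oplus\CV_0\oplus\CR$, and (H1) applies.
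\end{proof}

\sssec{}
A datum is \emph{terminal} if $\nu(\xi)=0$ and $(0,n]$ contains no singular value.

By a \emph{descent} we mean the following procedure. If $\nu(\xi)=n$, make Move III. Then make Move I with some $z$. If the result is terminal, stop. Otherwise make Move II with the least possible $n'$, which is positive, and start again.

\begin{lem}\label{l:stop}
A descent stops after finitely many moves, whatever elements $z$ are chosen.
\end{lem}

\begin{proof}
The number $n$ decreases in each round. After Move II it either is singular or becomes the next $r_i$. Each $-r_i$ is the valuation of an eigenvalue of an element of $\fg$, so the $r_i$ have bounded denominators. Hence the frame changes finitely often, and each frame has finitely many singular values below $n$.
\end{proof}

\section{Commutativity}\label{s:comm}

Throughout this section $\CD$ is a datum with non-singular $n$, and $\Psi=\Psi_\CD$. We prove the following generalization of Theorem~\ref{t:B}.

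\ssec{The statement}

\begin{thm}\label{t:comm}
The algebra $\End(\Psi)$ of natural endomorphisms of $\Psi$ on $\Rep$ is commutative.
\end{thm}

\ssec{The regular representation}

\sssec{}
We recall the construction of \cite{GK1}, in a form that treats left and right alike. Identify the tangent space of $\BG$ at $g$ with $\fg$ by right translation. The cosets $K_0g$ and $gK_0$ have tangent lattices $\fk$ and $\Ad_g\fk$. For a lattice $\ff$ put
$$\CL_g(\ff)=\mu(\fk:\ff)^{1/2}\otimes\mu(\Ad_g\fk:\ff)^{1/2}.$$
On a space of left, right or double cosets, let $\CL$ be the line bundle obtained by taking $\ff$ to be the tangent lattice of the coset. Write $\CS(-,\CL)$ for its locally constant compactly supported sections.

For $\ff'\subset\ff$ we have $\CL_g(\ff')=\CL_g(\ff)\otimes\mu(\ff:\ff')$. So sections can be integrated along the fibers of the projection from a finer space of cosets to a coarser one. Set
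$$M=\underset{Y,m}{\plim}\ \CS(Y/K_m,\CL),$$
where $Y$ runs over the closed bounded $K_0$-bi-invariant subsets, and the transition maps are restriction and integration.

For $m'$ large in terms of $Y$ and $m$, there are projections $Y/K_{m'}\to K_m\backslash Y$ and $K_{m'}\backslash Y\to Y/K_m$. By Fubini's theorem they identify $M$ with $\plim\,\CS(K_m\backslash Y,\CL)$. In the same way, the $K_m$ can be replaced by any cofinal family of thick subgroups.

\sssec{}
An element $(g,\delta)\in\widehat\BG$ acts on $M$ by left translation, with $\delta^{1/2}$ correcting the first factor of $\CL$. It also acts by right translation, with $\delta^{1/2}$ correcting the second factor. These actions commute, and both are at the critical level.

Call left translation the \emph{first} action, and right translation composed with $\theta$ the \emph{second} action. The map $\sigma$ interchanges the two factors of $\CL$. It therefore defines an involution of $M$ that interchanges the two actions. This is the only place where the value of the level matters.

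Let $\Psi_1,\Psi_2$ denote $\Psi$ taken for the two actions, and let $C=\Psi_1\Psi_2(M)=\Psi_2\Psi_1(M)$.

\begin{prop}\label{p:sigma}
The involution $\sigma$ acts trivially on $C$.
\end{prop}

\ssec{Proof of Theorem~\ref{t:comm}}

We postpone the proof of the proposition and first deduce the theorem.

\sssec{}
Let $D\in\End(\Psi)$. Its action on $\Psi_1(M)$ commutes with the second action of every element of $\widehat\BG$. The transition maps of $\Psi_1(M)$ are surjective, so $D$ is an endomorphism of this representation, by the lemma in the introduction of \cite{GK3}. It induces an operator $D^{(1)}$ on $C$. Define $D^{(2)}$ symmetrically.

By naturality with respect to $M\to\Psi_1(M)$, the operator $D^{(2)}$ is also the value of $D$ on the representation $\Psi_1(M)$. Hence $D^{(2)}$ commutes with $D'^{(1)}$ for every $D'$. On the other hand,
$$D^{(2)}=\sigma D^{(1)}\sigma=D^{(1)}$$
by Proposition~\ref{p:sigma}. So the homomorphism $D\mapsto D^{(2)}$ has commutative image.

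\sssec{}\label{sss:faithful}
It remains to show that $D^{(2)}=0$ implies $D=0$. We have $\Psi_2(M)=\ind_U(\psi_\eta)$, and evaluation at $1$ factors through $C$. So this evaluation vanishes on the image of $D$. By equivariance, so does evaluation at any point. As the transition maps are surjective, $D=0$ on $\Psi_2(M)$. Applying $\sigma$, we see that $D$ vanishes on the representation $M$ with its first action.

Let $W$ be a vector space, and form $M\otimes W$ term by term. The terms of $\Psi(M\otimes W)$ are spanned by the images of the maps $\Psi(M)\to\Psi(M\otimes W)$ given by vectors of $W$, and the transition maps are surjective. So $D$ vanishes on $M\otimes W$.

A smooth representation $\pi$ of $K_0/K_m$ is a quotient of a multiple of the regular one. Hence $\ind_{K_0}(\pi)$ is a quotient of some $M\otimes W$, and $D$ vanishes on it. By \eqref{e:unit}, every $V$ embeds in a filtered limit of such representations. Thus $D=0$. \qed

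\ssec{Proof of Proposition~\ref{p:sigma}}

\sssec{}\label{sss:relevant}
Call $g\in\BG$ \emph{relevant} if $\psi_\eta(u)=\psi_\eta(g^{-1}ug)$ for all $u\in U\cap gUg^{-1}$. We claim that the double coset $UgU$ of a relevant element contains a point fixed by $\sigma$.

By \eqref{e:meet}, $\Ad_g(\eta+\fu^\perp)$ meets $\eta+\fu^\perp$. By Lemma~\ref{l:slice}, some $g'\in UgU$ conjugates an element $x\in S(\CD)$ to another element of $S(\CD)$. By Lemma~\ref{l:rigid}(b) the two elements coincide and are regular. Since $\theta x=-x$, Lemma~\ref{l:theta} gives $\sigma(g')=g'$.

\sssec{}
Let $P$ be the parahoric subgroup of $\deg_n$, and let $P_d=\exp\fg_{>d}$ with $d$ large. Both are $\theta$-stable, and $U\subset P$. Then $C=\plim\,C_Y$, where $Y$ runs over the closed bounded subsets stable under $P\times P$ and $\sigma$, and $C_Y$ is the space of twisted $U\times U$-coinvariants of $\CS(Y/P_d,\CL)$.

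The set $Y$ is a finite union of $P$-double cosets. So $C_Y$ has a finite $\sigma$-stable filtration whose subquotients are the coinvariants of
$$\CS(P_d\backslash Z/P_d,\CL),\qquad Z=PgP\cup\sigma(PgP).$$
An involution that is trivial on the subquotients is trivial. It therefore suffices to show that $P_d\backslash Z/P_d$ has no non-zero distribution that is equivariant under $(U\times U)\rtimes\{1,\sigma\}$ against the character equal to $\psi_\eta$ on each factor and to $-1$ on $\sigma$.

By Sect.~\ref{sss:BZ} we may consider a single orbit. The stabilizer of a point acts on the fiber of $\CL$, and on the densities along the orbit, by positive scalars. So our unitary character would have to be trivial on the stabilizer. This forces the point to be relevant. But then, by Sect.~\ref{sss:relevant}, the orbit has a point whose stabilizer contains $\sigma$, a contradiction. \qed

\section{Terminal data}\label{s:term}

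Throughout this section $\CD$ is terminal, $\Psi=\Psi_\CD$, and subscripts refer to $\deg_0$. Our goal is Proposition~\ref{p:enough}, which says that $\Psi$ has enough endomorphisms.

\ssec{Passage to a group over $F$}

\sssec{}
Let $L^i$ be the connected reductive $F$-group with Lie algebra $\fg^i_0$; we use the same letter for its group of points. Put $P^i=L^i\ltimes\exp\fg^i_{>0}$, $P=P^0$ and $L=L^k$.

After the base change and conjugation of Sect.~\ref{ss:grad}, each $\Gamma_i$ is a power of $t$ times a constant element, and $G'$ becomes a constant group with its $t$-adic filtration. By tame descent \cite{KP}, $P^k$ is a parahoric subgroup of $G'(\CK)$ with reductive quotient $L$.

Define
$$\fa=\fg'_{>0}\oplus\bigoplus_{i\leq k}\fv^i_{\geq r_i/2},\qquad\fa^+=\fg'_{>0}\oplus\bigoplus_{i\leq k}\fv^i_{>r_i/2}.$$
Let $A,A^+$ be the corresponding thick subgroups, and $Q=L\ltimes A$. By \eqref{e:br}, $\psi_\Gamma$ is a $Q$-invariant character of $A^+$, and $\fa/\fa^+$ is a symplectic representation of $L$.

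\sssec{}
Let $\CM$ be the category of smooth representations of $Q$ on which $A^+$ acts by $\psi_\Gamma$. Let $\widetilde L$ be the pullback to $L$ of the metaplectic double cover, and $\omega$ the Heisenberg--Weil representation of $\fa/\fa^+$. The decomposition $\pi=\omega\otimes\pi^\flat$ identifies $\CM$ with the category of genuine smooth representations of $\widetilde L$ \cite[Ch.~2]{MVW}. Denote by $\CH$ the genuine Hecke algebra of $\widetilde L$. Define
$$\Phi:\Rep\to\on{Pro}(\CM),\qquad\Phi(V)=V_{A^+,\Gamma}.$$

\sssec{}\label{sss:u}
Since $(0,n]$ contains no singular value, $\fu$ can be computed with $n$ arbitrarily small. This gives $\fu=\fii\oplus\bigoplus_{i\leq k}\fm^i$, where
$$\fii=\fg'_{>0}\oplus(\fg'_0)_{\wt>0},\qquad\fm^i=\fv^i_{>r_i/2}\oplus(\fv^i_{r_i/2})_{\wt>0}\oplus(\fv^i_{r_i/2})^\theta_{\wt=0}.$$
The centralizer of $h$ in $\fg'$ is a Cartan subalgebra, so $\exp\fii$ is the pro-unipotent radical of an Iwahori subgroup of $G'(\CK)$. Each $\fm^i$ is its own orthogonal for the $G'(\CK)$-invariant symplectic form $\langle\Gamma_i,[x,y]\rangle$ on $\fv^i$.

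We have $A^+\subset U\subset Q$, and $\psi_\eta=\psi_\Gamma$ on $A^+$. Hence $\Psi(V)=\Phi(V)_{U,\eta}$.

\begin{lem}\label{l:slice0}
Every element of $\Gamma+(\fa^+)^\perp$ is $A$-conjugate to an element of $\Gamma+\fg'_{\geq0}$. Moreover, $c(\Gamma+\fg'_{\geq0})=\Sigma(\CD)$.
\end{lem}

\begin{proof}
Put $\fv=\bigoplus_{i\leq k}\fv^i$, and use the filtrations $\fj(s),\fj^*(s)$ with $n=0$. Consider an element $\Gamma+z'+z$ with $z'\in\fg'_{\geq0}$ and $z\in\fv\cap\fj^*(s)$, where $s\geq0$. There is $y\in\fv\cap\fj(s)$ with $[\Gamma+z',y]=z$. Conjugation by $\exp y$ replaces $z$ by a series in the elements $(\ad y)^jz$, $j\geq1$. By \eqref{e:br}, these lie in $\fj^*(0)$ and their $\fv$-components lie in $\fj^*(s+r_k/2)$. Iterating gives the first assertion.

The set $S(\CD)$ consists of the elements $\Gamma+x$ with $x\in f+\fs$ of slope $0$, so it lies in $\Gamma+\fg'_{\geq0}$. Conversely, $y\in\fg'_{\geq0}$ has the same $G'$-invariants as some $x\in f+\fs$. The eigenvalues of $x$ have no poles, so $\nu(x)=0$.
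\end{proof}

Together with \eqref{e:meet} and Lemma~\ref{l:Mackey}, this yields:

\begin{cor}\label{c:separate}
Let $U'$ be thick, with a character $\psi_{\eta'}$ such that $c(\eta'+\fu'^\perp)$ does not meet $\Sigma(\CD)$. Then $\ind_Y(\pi)_{U',\eta'}=0$ for every $\pi\in\CM$ and every $U'$-stable $Y$.
\end{cor}

\ssec{Compact support}

Although $P/Q$ need not be compact, we have:

\begin{prop}\label{p:unit}
There is a natural map $V\to\ind_Q(\Phi(V))$ whose composition with evaluation at $1$ is the projection $V\to\Phi(V)$.
\end{prop}

\begin{proof}
By \eqref{e:unit}, it suffices to prove the following. Let $v$ be a vector in a smooth representation of $P/\exp\fg_{>d}$, with $d$ large. Then the set of $p\in P$ for which $p^{-1}v$ has non-zero image in the $(A^+,\Gamma)$-coinvariants is relatively compact in $P/Q$.

Choose an open compact additive subgroup $\Lambda\subset\fg_{>0}/\fg_{>d}$ such that $\exp\Lambda$ fixes $v$. For $p$ as above, $\psi(\langle\Ad_p\Gamma,-\rangle)$ is trivial on $\Lambda\cap\Ad_p\fa^+$. So $\Ad_p(\Gamma+(\fa^+)^\perp)$ meets the Pontryagin annihilator of $\Lambda$, which is a compact subset of $\fg_{\geq-d}/\fg_{\geq0}$. By Lemma~\ref{l:slice0}, after multiplying $p$ on the right by an element of $A$, the class of $\Ad_p\Gamma$ itself lies in this compact set.

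We claim that a subset of $P$ on which $\Ad_p\Gamma$ stays in a compact set modulo $\fg_{\geq0}$ is relatively compact in $P/Q$. The argument below reduces this to the same claim for $P^1$, $\Gamma-\Gamma_1$ and $Q\cap P^1$. Repeating it $k$ times finishes the proof, since $P^k\subset Q$.

Let $l$ be the image of $p$ in $L^0$. The leading term $\Ad_l\Gamma_1$ stays in a compact set. The orbit of a homogeneous semisimple element under the degree zero group is closed \cite{Vi}, so $l$ is relatively compact modulo $L^1$. Translating on the left by a compact set, we may assume $l\in L^1$.

Write $p=\exp(y)p'$ with $y\in\fv^1_{>0}$ and $p'\in P^1$. Then
$$\Ad_p\Gamma=\Ad(\exp y)(\Gamma_1+z),\qquad z=\Ad_{p'}(\Gamma-\Gamma_1)\in\fg^1_{>-r_1}.$$
For $0<s<r_1$, the component of degree $s-r_1$ of this element is $[y_s,\Gamma_1]+z_{s-r_1}$ plus a polynomial in earlier components of $y$ and $z$. The first two terms lie in $\fv^1$ and $\fg^1$, respectively. Hence $y$ modulo $\fg_{\geq r_1}$ and $z$ modulo $\fg_{\geq0}$ stay in compact sets. As $\exp\fg_{\geq r_1}$ is normal in $P$ and contained in $Q$, it remains to bound $p'$. This is the required reduction.
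\end{proof}

\ssec{Whittaker coinvariants of an induced representation}

\begin{prop}\label{p:separate}
Let $Y$ be closed, bounded and $P$-bi-invariant. There is a countable family of maps
$$\phi:\ind_Y(\pi)_{U,\eta}\to\pi^\flat,$$
natural in $\pi\in\CM$, whose kernels have zero intersection for every $\pi$.
\end{prop}

\begin{proof}
{\it Step 1.} Suppose $\pi(g)\neq0$. By \eqref{e:meet}, $\Ad_g(\Gamma+(\fa^+)^\perp)$ meets $\eta+\fu^\perp$. By Lemmas~\ref{l:slice} and~\ref{l:slice0}, an element of $UgA$ conjugates $\Gamma+y$ to $\Gamma+y'$ for some small $y,y'$. By Lemma~\ref{l:rigid}(a), this element lies in $G'(\CK)$.

By the affine Bruhat decomposition, the bounded set $Y\cap G'(\CK)$ meets only finitely many double cosets of $\exp\fii\subset U$ and $P^k\subset Q$. So Lemma~\ref{l:Mackey} applies, with finitely many $g_j\in G'(\CK)$ that do not depend on $\pi$.

\smallskip
{\it Step 2.} Let $g\in G'(\CK)$. The Lie algebra of $H=g^{-1}Ug\cap Q$ is
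$$(\Ad_{g^{-1}}\fii\cap\fg'_{\geq0})\oplus\bigoplus_{i\leq k}(\Ad_{g^{-1}}\fm^i\cap\fa).$$
The image $N_g$ of $H$ in $L$ is the unipotent radical of a Borel subgroup. This is seen in an apartment of $G'$ that contains both the alcove of $\Ad_{g^{-1}}\fii$ and the facet of $P^k$.

By Sect.~\ref{sss:u}, each $\Ad_{g^{-1}}\fm^i$ is its own orthogonal, and the orthogonal of $\fa\cap\fv^i$ is $\fa^+\cap\fv^i$. So the image of $H\cap A$ in $\fa/\fa^+$ is Lagrangian. Hence the twisted coinvariants of $\omega$ under $H\cap A$ have dimension at most one. If they are non-zero, $N_g$ acts on them by a character. It follows that the functor $\pi\mapsto\pi(g)$ is either zero or isomorphic to
$$\pi\mapsto(\pi^\flat)_{N_g,\psi_g}$$
for a smooth character $\psi_g$ of $N_g$, possibly degenerate.

\smallskip
{\it Step 3.} The functors in Steps 1 and 2 are exact and commute with direct sums, so they are given by tensoring $\pi^\flat$ with right $\CH$-modules. By Lemma~\ref{l:proj}, the modules in Step 2 are projective and of countable dimension. So the module of the functor $\ind_Y(-)_{U,\eta}$, being a successive extension of these, is a direct summand of a countable sum of copies of $\CH$. The coordinate projections give the maps $\phi$.
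\end{proof}

\ssec{Hecke operators}

\sssec{}
Fix a countable cofinal family of sets $Y$, and for each of them the maps $\phi$. For $u\in\omega$ and $b\in\CH$, consider the composition
$$\Psi(V)\to\ind_Y(\Phi(V))_{U,\eta}\overset{\phi}\longrightarrow\Phi(V)^\flat\xrightarrow{\,x\mapsto u\otimes bx\,}\Phi(V)\to\Psi(V).$$
The first arrow comes from Proposition~\ref{p:unit}. This is an element of $\End(\Psi)$. Let $\CE$ be the unital subalgebra generated by all such elements.

The algebra $\CE$ has countable dimension, and it is commutative by Theorem~\ref{t:comm}. Hence \emph{every simple $\CE$-module is one-dimensional}.

\sssec{}
For a subspace $W$ of the actual limit $\varprojlim\Psi(V)$, let $\overline W\subset\Psi(V)$ be the subobject formed by the images of $W$ in the terms of $\Psi(V)$. If $\Psi(V)$ is a vector space, then $\overline W=W$.

\begin{prop}\label{p:enough}
Let $V\in\Rep$. For every $\CE$-stable subspace $W\subset\varprojlim\Psi(V)$ there is a subrepresentation $V(W)\subset V$ with $\Psi(V(W))=\overline W$. The assignment $W\mapsto V(W)$ preserves inclusions.
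\end{prop}

\begin{proof}
Write $\Phi(V)=\pi=\plim\,\pi_i$. Each $w\in W$ and each $\phi$ give a compatible family of vectors $\phi(w)_i\in\pi_i^\flat$. Let $\pi'_i\subset\pi_i$ be the subrepresentation such that $(\pi'_i)^\flat$ is generated by these vectors. Put
$$V(W)=\ker\bigl(V\to\ind_Q(\pi/\pi')\bigr).$$
The image of $w$ in $\ind_Y(\pi_i/\pi'_i)_{U,\eta}$ is killed by every $\phi$, so it is zero by Proposition~\ref{p:separate}. Since $\Psi$ is exact, $\overline W\subset\Psi(V(W))$.

Conversely, evaluation at $1$ shows that $V(W)$ maps to zero in $\pi/\pi'$. So $\Psi(V(W))\subset\pi'_{U,\eta}$. The space $(\pi'_i)_{U,\eta}$ is spanned by the classes of the vectors $u\otimes b\,\phi(w)_i$. These are images of elements of $\CE w\subset W$. Hence $\pi'_{U,\eta}\subset\overline W$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We now combine Sects.~\ref{s:data} and~\ref{s:term}. The same argument shows that the bound is sharp.

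\ssec{Uniqueness}

\sssec{}
Let $\CD_0,\dots,\CD_N$ be a sequence of moves with $\CD_N$ terminal. Let $Q$, $\CM$, $\Phi$ and $\Psi$ refer to $\CD_N$.

\begin{lem}\label{l:compare}
Let $V$ be a subrepresentation of $\ind_Q(\pi)$ with $\pi\in\on{Pro}(\CM)$. Then $E_{\CD_0}(V)$ is a vector space if and only if $\Psi(V)$ is, and in that case $\ell(\CD_0,V)=\dim\Psi(V)$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:moves}(b), we only need to consider a step $\CD_{j+1}=(\CD_j)_z$ given by Move I. We have $\Sigma(\CD_N)\subset\Sigma(\CD_{j+1})$. So for $z'\neq z$ the set $\Sigma((\CD_j)_{z'})$ does not meet $\Sigma(\CD_N)$.

By Corollary~\ref{c:separate}, every term of $E_{\CD_j}(\ind_Q(\pi))^\flat$ has zero stalk at each such $z'$. These terms are therefore sheaves supported at the single point $z$. The same holds for the subobject $E_{\CD_j}(V)^\flat$, which thus equals its stalk $E_{\CD_{j+1}}(V)^\flat$.
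\end{proof}

\sssec{Proof of Theorem~\ref{t:main}}
We may assume that the vector space $E_\CD(V)$ is non-zero. Perform a descent from $\CD_0=\CD$. A non-zero sheaf has a non-zero stalk. So, by Proposition~\ref{p:moves}, we can choose $z$ at each Move I in such a way that $E_{\CD_j}(V)$ remains a non-zero vector space. By Lemma~\ref{l:stop} we reach a terminal datum, for which $\Psi(V)$ is a non-zero vector space.

Since $V$ is irreducible, Proposition~\ref{p:enough} shows that $\Psi(V)$ is a simple $\CE$-module. Hence $\dim\Psi(V)=1$. The map $V\to\ind_Q(\Phi(V))$ is non-zero, so it is a monomorphism. Lemma~\ref{l:compare} now gives $\ell(\CD,V)=1$. \qed

\ssec{Existence}

The sets $\Sigma(\CD(m))$ exhaust $\fc(\CK)$ as $m$ grows.

\begin{prop}\label{p:exist}
Let $a\in\Sigma(\CD(m))$. There are a terminal datum $\CD$ with $a\in\Sigma(\CD)$, and an irreducible $V\in\Rep$, such that
$$\dim\Wh_m(V)=\dim\Psi_\CD(V)=1.$$
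\end{prop}

\begin{proof}
Perform a descent from $\CD(m)$, always choosing $z$ so that $a$ remains in $\Sigma$. Let $\CD$ be the resulting terminal datum. By Lemma~\ref{l:compare}, it suffices to find an irreducible subrepresentation of some $\ind_Q(\pi)$ on which $\Psi$ is one-dimensional.

By Lemma~\ref{l:proj} there is an irreducible $\pi\in\CM$ with $\pi_{U,\eta}\neq0$. Put $X=\ind_Q(\pi)$. By the same lemma and the proof of Proposition~\ref{p:separate}, $\Psi(X)$ is a non-zero pro-object of finite-dimensional spaces. Its dual is a non-zero $\CE$-module, and so has a one-dimensional subquotient. Taking annihilators and applying Proposition~\ref{p:enough}, we get a subquotient $X'$ of $X$ with $\Psi(X')=\BC$.

The functor $\Psi$ commutes with intersections. So $X'$ has a smallest subobject $X''$ with $\Psi(X'')\neq0$. Choose a term of $\Phi(X'')$ in whose $(U,\eta)$-coinvariants $\Psi(X'')$ survives. Let $\pi''$ be the quotient of this term by its largest subrepresentation with zero $(U,\eta)$-coinvariants.

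A proper subobject of $X''$ is killed by $\Psi$. It therefore maps to zero in $\pi''$, and hence in $\ind_Q(\pi'')$, whereas $X''$ does not. Thus the image $V$ of $X''$ in $\ind_Q(\pi'')$ is irreducible, and $\Psi(V)=\BC$.
\end{proof}

\begin{rem}
The eigenvalues of all points of $\Sigma(\CD)$ have the same polar parts as those of $a$. If one of them has a pole of order $\geq j$, then $V_{K_j}=0$ by Corollary~\ref{c:separate}. So these representations have unbounded depth.
\end{rem}

\appendix

\section{Projectivity of Gelfand--Graev representations}\label{s:proj}

For linear groups and non-degenerate characters, the next lemma is due to Bushnell--Henniart \cite{BH} and Chan--Savin \cite[Appendix]{CS}. We adapt their argument to the generality that we need.

\ssec{The statement}

Let $\widetilde L$ be a double cover of a quasi-split connected reductive group over $F$, with genuine Hecke algebra $\CH$. Let $N_L$ be the unipotent radical of a Borel subgroup, and $\psi'$ any smooth character of $N_L$. The functor $\pi\mapsto\pi_{N_L,\psi'}$ is given by tensoring with the non-zero right module $\CQ=\CH_{N_L,\psi'}$, which has countable dimension.

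\begin{lem}\label{l:proj}
Every Bernstein component of $\CQ$ is finitely generated and projective. In particular, $\pi_{N_L,\psi'}$ is finite-dimensional for every irreducible genuine $\pi$, and is non-zero for at least one of them.
\end{lem}

\ssec{Proof of Lemma~\ref{l:proj}}

\sssec{}
We use the following parts of Bernstein's theory \cite{BD}; for covering groups see also \cite{KS,FP}.

A block is equivalent to the category of modules over $\varepsilon\CH\varepsilon$ for an idempotent $\varepsilon$, and this algebra is finite over its Noetherian center $Z$. Every finitely generated object of the block embeds in a finite sum of representations parabolically induced from finitely generated cuspidal ones. It is therefore a subquotient of a finite sum of representations
$$\Pi=\on{Ind}(\tau\otimes\BC[\Lambda]).$$
Here $\tau$ is an irreducible cuspidal representation of a Levi subgroup, and $\Lambda$ is the quotient of that subgroup by the group generated by its compact subgroups. The center acts on $\Pi$ through a finite homomorphism $Z\to\BC[\Lambda]$.

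\sssec{}
By the Bruhat decomposition, $\Pi_{N_L,\psi'}$ has a finite filtration by $\BC[\Lambda]$-submodules. Each non-zero subquotient is the tensor product of $\BC[\Lambda]$ with the twisted coinvariants of $\tau$ under a maximal unipotent subgroup of the Levi subgroup. These coinvariants vanish if the character is degenerate, by cuspidality. Otherwise they are finite-dimensional, by the theorem of M{\oe}glin and Waldspurger for covering groups \cite{Pa}. Hence $\Pi_{N_L,\psi'}$ is finite over $Z$.

By exactness, $\CQ\varepsilon=(\CH\varepsilon)_{N_L,\psi'}$ is finite over $Z$ as well. It is flat over $\varepsilon\CH\varepsilon$, again by exactness. A finitely generated flat module over a Noetherian ring is projective. The last assertion follows from the admissibility of irreducible representations and Nakayama's lemma. \qed

\end{document}
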